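# Intrinsic unique decomposition of concurrent state spaces, and a Krull–Schmidt theorem for connected categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balabonski and Haucourt proved that a cubical area has a unique prime factorization among those obtained by partitioning its coordinates. We prove that a connected cubical area has no other factorizations as a directed space. The same holds for its fundamental category, when that is connected, and for the state spaces of programs with loops and branching. Unique factorization therefore holds up to arbitrary isomorphism, and not only up to permutation of coordinates. We then determine exactly which connected categories have the strict refinement property. This extends the theorems of Hashimoto and Ulusoy–Haucourt, and gives unique factorization for realizations of all finite connected precubical sets. Finally, we prove that finite connected categories, up to equivalence, form a free commutative monoid.

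## 1. Introduction

### 1.1 Definitions

Categories are small, and "connected" includes "nonempty". We write $\cong$ for isomorphism and $\simeq$ for equivalence. A monoid is regarded as a category with one object.

A *d-space* [Gr] is a topological space with a set of *directed* paths that contains the constant paths and is closed under concatenation and nondecreasing reparametrization. Its *fundamental category* $\Pi X$ has the points as objects. Its arrows are directed paths, modulo homotopy through directed paths with fixed endpoints. The functor $\Pi$ preserves finite products. We call $X$ *d-connected* if $\Pi X$ is connected.

Let $G_1,\dots,G_n$ be finite directed graphs. Realize each as a d-space $|G_i|$ in which every edge is a copy of $[0,1]$, to be traversed forwards. A *cell* of $\prod_i|G_i|$ is a product of vertices and open edges. A *region* is a union of cells, with the induced d-space structure.

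Up to subdivision, regions are the isothetic regions that model programs with loops and branching [Hau, HN]. *Cubical areas*, the finite unions of products of intervals in $\mathbb R^n$, are a special case: identify $\mathbb R$ with $(0,1)$ and subdivide $[0,1]$ at the endpoints of the intervals.

For a nonempty region $X$ and $I\subseteq[n]$, let $X_I$ be the projection of $X$ to the coordinates in $I$. Call $I$ a *splitting* if $X=X_I\times X_{I^c}$. Equivalently, $X$ is closed under the operation $m_I(x,y)=(x_I,y_{I^c})$. Since $m_{I\cap J}(x,y)=m_I(m_J(x,y),y)$, the splittings form a Boolean algebra. Its atoms $I_k$ give the *coordinate factors* of $X$, and $X=\prod_kX_{I_k}$.

A category or d-space $C$ has *strict refinement* if any two product decompositions $(p_\alpha:C\to X_\alpha)_\alpha$ and $(q_\beta:C\to Y_\beta)_\beta$ admit product decompositions
$$(a_{\alpha\beta}:X_\alpha\to W_{\alpha\beta})_\beta,\qquad (b_{\alpha\beta}:Y_\beta\to W_{\alpha\beta})_\alpha\qquad\text{with}\quad a_{\alpha\beta}p_\alpha=b_{\alpha\beta}q_\beta .$$
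For categories we allow infinite products. For d-spaces we consider finite products.

The *centre* $Z(C)$ of a category is the abelian group of natural automorphisms of $\mathrm{id}_C$.

### 1.2 Previous results

* Balabonski and Haucourt [BH] proved that cubical areas modulo permutation of coordinates form a free commutative monoid, and gave a factoring algorithm. Haucourt and Ninin [HN] treat isothetic regions, with a better algorithm. See [OKA] for finite relations. These theorems compare coordinate factorizations only.
* Hashimoto [Has] proved strict refinement for connected posets. Ulusoy and Haucourt [UH] extended it to connected *loop-free* categories. Unique factorization for finite connected loop-free categories is already stated in [BH]. These results do not say that the factors of $\Pi X$ come from groups of processes. They also do not apply when $X$ has a nonconstant directed loop, a case that [UH] leaves for further work.
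* For categories with one object, unique factorization of finite monoids follows from Jónsson and Tarski [JT]. Refinement theorems under conditions on the centre are in [CJ].

### 1.3 New results

**Theorem A.** *Let $X$ be a region.*

1. *Suppose $X$ is connected and $(p,q):X\to Y\times Y'$ is an isomorphism onto a product of arbitrary d-spaces. Then there are a splitting $I$ and isomorphisms $Y\cong X_I$, $Y'\cong X_{I^c}$ that identify $p,q$ with the coordinate projections.*
2. *Suppose $X$ is d-connected and $(p,q):\Pi X\to A\times B$ is an isomorphism onto a product of arbitrary categories. Then there are a splitting $I$ and isomorphisms $A\cong\Pi X_I$, $B\cong\Pi X_{I^c}$ that identify $p,q$ with the coordinate projections.*

Both hypotheses hold for the part of any region that is reachable from an initial vertex. That part is itself a region, because coordinatewise increasing homeomorphisms of the edges act transitively on each cell.

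Call a connected region *prime* if it has more than one point and its only splittings are $\emptyset$ and $[n]$.

**Corollary B.**

1. *Connected regions, up to isomorphism of d-spaces, form a free commutative monoid. Its basis is the infinite set $\mathcal P$ of classes of prime regions. Every finite factorization of a connected region into d-spaces is obtained by grouping its coordinate factors.*
2. *Under disjoint union and product, all regions up to isomorphism form the polynomial semiring $\mathbb N[\mathcal P]$.*

*The same holds up to isomorphism of fundamental categories, with "d-connected" in place of "connected". It also holds within the class of cubical areas.*

Thus, on connected regions, the algorithms of [BH, HN] compute a factorization that does not depend on the coordinates.

**Theorem C.** *A connected category $C$ has strict refinement if and only if, for every decomposition $C\cong A\times B$, at least one of the following holds:*

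* *every isomorphism of $A$ is an identity;*
* *$B$ has one object and every homomorphism $B\to Z(A)$ is trivial.*

*In particular, every connected category whose only isomorphisms are identities has strict refinement.*

The last sentence contains the theorem of [UH], and it allows loops and idempotents.

**Corollary D.** *Let $X$ be a d-connected Hausdorff d-space in which every point has a neighbourhood containing no nonconstant directed loop. Then $X$ and $\Pi X$ have strict refinement. The realization of a finite connected precubical set is a finite product of irreducible d-spaces, uniquely up to order and isomorphism.*

This covers d-connected Hausdorff locally ordered spaces and the state spaces of connected higher-dimensional automata.

**Theorem E.** *Let $C$ be a connected category with $Z(C)$ finite. If $C\simeq\prod_{i=1}^mA_i\simeq\prod_{j=1}^nB_j$, then there are categories $W_{ij}$ with $A_i\simeq\prod_jW_{ij}$ and $B_j\simeq\prod_iW_{ij}$. In particular, finite connected categories, up to equivalence, form a free commutative monoid.*

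This contains unique factorization for finite groups, finite monoids, finite connected posets and finite connected loop-free categories. Section 7 shows that direction, connectedness and finiteness of the centre cannot be dropped.

The proofs borrow three ideas: decomposition operations from [CJT], Fitting's lemma for central endomorphisms from group theory and [JT], and homotopy invariance of directed length from [Ra]. Everything needed is proved below.

## 2. Proof of Theorem A

Coordinate $i$ is *free* at $x\in X$ if $x_i$ lies in an open edge. Letting $x_i$ range over that edge gives the *$i$-line* through $x$. It lies in the cell of $x$, hence in $X$.

### 2.1 A colouring lemma

Let $(p,q):X\to P\times Q$ be a bijection of sets, with $X$ nonempty. A free coordinate $i$ at $x$ is *horizontal* if $q$ is constant on the $i$-line through $x$. It is *vertical* if $p$ is constant there. These two *colours* exclude each other.

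**Lemma 1.** *Assume the following.*

* **(H1)** *Every free coordinate at every point has a colour.*
* **(H2)** *The colour of $i$ is constant on each cell where $i$ is free.*
* **(H3)** *Any two points in a fibre of $p$ or of $q$ are joined in that fibre by a continuous path along which the colour of each coordinate is locally constant wherever that coordinate is free.*

*Then there are a splitting $I$ and bijections $f:P\to X_I$, $g:Q\to X_{I^c}$ with $(p,q)^{-1}=f\times g$.*

*Proof.* Consider a cell, with horizontal coordinates $H$ and vertical coordinates $V$. On this cell, $p$ depends only on $x_H$ and $q$ only on $x_V$. Suppose $x,y$ lie in the cell and $p(x)=p(y)$. The point $(y_H,x_V)$ of the cell has the same image as $x$ under $(p,q)$, so $x_H=y_H$.

There are finitely many cells. Hence, on a fibre $F$ of $p$, coordinate $i$ takes only finitely many values at the points where it is horizontal.

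Let $i$ be horizontal at $x\in F$, and let $\gamma$ be a path in $F$ starting at $x$, as in (H3). Put
$$W=\{t:\ i\text{ is horizontal at }\gamma(t)\text{ and }\gamma_i(t)=x_i\}.$$
Near a point of $W$, coordinate $i$ stays horizontal, so the continuous function $\gamma_i$ takes finitely many values and is locally constant. Thus $W$ is open. At a limit point $t$ of $W$ we have $\gamma_i(t)=x_i$. So $i$ is free there, and it is horizontal by (H3). Thus $W$ is closed, and $W=[0,1]$. We have shown:

> $(*)$ If $i$ is horizontal at one point of a fibre of $p$, then it is horizontal and constant on that whole fibre.

The symmetric statement holds for vertical coordinates and fibres of $q$.

If $i$ were horizontal at $x$ and vertical at $y$, it would therefore have both colours at $(p,q)^{-1}(p(x),q(y))$. This is impossible. Let $I$ be the set of coordinates that are nowhere vertical. Those in $I^c$ are then nowhere horizontal.

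Each $i\in I$ is constant on each fibre of $p$. This follows from $(*)$ if $i$ is free somewhere on the fibre. Otherwise its values are vertices, and the fibre is connected by (H3). Similarly, each $i\in I^c$ is constant on each fibre of $q$.

Hence $x_I=f(p(x))$ and $x_{I^c}=g(q(x))$ for surjections $f:P\to X_I$ and $g:Q\to X_{I^c}$. The map $f\times g=(p,q)^{-1}$ is injective with image $X$. So $X=X_I\times X_{I^c}$, and $f,g$ are bijections. ∎

### 2.2 Colours from a decomposition of $\Pi X$

For a directed path $\gamma$, let $\ell_i(\gamma)\ge0$ be the distance travelled by its $i$-th coordinate. Compose $\gamma_i$ with the map $|G_i|\to\mathbb R/\mathbb Z$ that wraps each edge once around the circle. Then $\ell_i(\gamma)$ is the increment of a lift to $\mathbb R$. So $\ell_i$ is well defined on arrows of $\Pi X$, and it is additive under composition.

A path with all lengths zero is constant. Consequently, a composite in $\Pi X$ is an identity only if both factors are identities.

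Fix an isomorphism $(p,q):\Pi X\to A\times B$, with $X$ nonempty but not necessarily connected. The property just stated passes to $A$ and $B$, which embed in $\Pi X$. Call arrows $(\alpha,1)$ *horizontal* and arrows $(1,\beta)$ *vertical*. Both factors of a horizontal composite are horizontal, and likewise for vertical composites.

**Lemma 2.** *The forward segments of an $i$-line are all horizontal or all vertical. Hence (H1) holds for the bijection $(p,q)$ on objects.*

*Proof.* Let $\tau=(\alpha,\beta)$ be the class of a nontrivial forward segment. Call $\sigma$ a *prefix* of $\tau$ if $\tau=\sigma'\sigma$ for some $\sigma'$. A prefix has $\ell_j(\sigma)=0$ for $j\ne i$, and $\ell_i(\sigma)\le\ell_i(\tau)$. It is therefore the class of an initial subsegment.

Both $(\alpha,1)$ and $(1,\beta)$ are prefixes of $\tau$, so one is a prefix of the other. That one is both horizontal and vertical, hence an identity. So $\tau$ is horizontal or vertical, and it is not both. Subsegments inherit this type, and any two segments of the line lie in a common segment. ∎

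**Lemma 3.** *If $i$ is free all along a directed path, its colour is the same at both ends. Hence (H2) holds.*

*Proof.* Freeze the $i$-th coordinate of the path at its initial value. The resulting directed path $\sigma$ lies in $X$, ends on the same $i$-line as before, and has $\ell_i(\sigma)=0$.

Translating $\sigma$ by a small $\varepsilon>0$ in direction $i$ sweeps out a directed square in $X$. So
$$\tau'\sigma=\sigma'\tau\quad\text{in }\Pi X,$$
where $\sigma'$ is the translate, and $\tau,\tau'$ are the segments of length $\varepsilon$ in direction $i$ that start at the two ends of $\sigma$.

Suppose $\tau$ is horizontal and $\tau'$ is vertical. Taking $A$-components gives $\sigma_A=\sigma'_A\tau_A$, so $\sigma=(\sigma'_A,\sigma_B)\,\tau$. Then $\ell_i(\sigma)\ge\varepsilon$, a contradiction. The other case is symmetric.

For (H2), any two points of a cell have directed paths within the cell to a common point. ∎

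### 2.3 Completion of the proof

*Part 2.* Since $\Pi X$ is connected, so are $A$ and $B$. Two points in a fibre of $p$ are thus joined by a zigzag of vertical arrows. A path representing a vertical arrow stays in the fibre, because its prefixes are vertical. The same applies to $q$ and horizontal arrows. Lemma 3 now gives (H3), and Lemma 1 gives a splitting $I$.

The coordinates in $I$ are constant on fibres of $p$. So the projection $A\times B\cong\Pi X\to\Pi X_I$ sends vertical arrows to identities. Equivalently, the associated functor $B\to\mathrm{Fun}(A,\Pi X_I)$ sends all arrows to identities. It is constant because $B$ is connected. Thus the projection factors through $A$.

Likewise the projection to $\Pi X_{I^c}$ factors through $B$. The isomorphism $A\times B\to\Pi X_I\times\Pi X_{I^c}$ is therefore a product of two functors, and each of them must be an isomorphism.

*Part 1.* Apply $\Pi$ to $(p,q)$. Lemmas 2 and 3 give (H1) and (H2).

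The spaces $Y,Y'$ are Hausdorff, since they embed in $X$. Fix an open edge $e$ of $G_i$. On the open set $\{x\in X:x_i\in e\}$, the condition "$q$ is constant on the $i$-line through $x$" is closed, by continuity. So is the same condition for $p$. By (H1) the two conditions are complementary. Hence colours are locally constant.

A point in the closure of a cell is the endpoint of a path that otherwise lies in that cell. So the finitely many path components of $X$ are closed, and $X$ is path connected. Hence so are $Y$, $Y'$ and all fibres of $p$ and $q$. This proves (H3).

By Lemma 1, $(p,q)^{-1}=f\times g$ with $f,g$ bijective. Restricting this isomorphism and its inverse to slices shows that $f$ and $g$ are isomorphisms of d-spaces. ∎

## 3. Proof of Corollary B

Let $X\cong Y_1\times\dots\times Y_s$, with $X$ a connected region. Theorem A, applied to $Y_l$ and the product of the other factors, gives a splitting $I_l$ with $Y_l\cong X_{I_l}$. Coordinates in $I_l$ depend only on the $l$-th component. Coordinates outside $I_l$ do not depend on it.

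A coordinate lying in two of the $I_l$, or in none, is therefore constant. So each coordinate factor with more than one point belongs to exactly one $I_l$, and the $Y_l$ are obtained by grouping these factors. These factors are prime regions, and prime regions are irreducible d-spaces by Theorem A. This proves freeness.

For $k\ge1$, the ladders $([0,k]\times\{0,1\})\cup(\{0,\dots,k\}\times[0,1])$ are prime. Their fundamental categories are pairwise nonisomorphic, since the largest hom-set has $k+1$ elements. So $\mathcal P$ is infinite.

For part 2, a disjoint union of two regions is a region: pad with constant coordinates and take disjoint unions of the graphs. For cubical areas, pad and place the two areas at heights $0$ and $1$ in an extra coordinate. Every region is uniquely a finite disjoint union of connected regions, and products distribute over disjoint unions. So the semiring is $\mathbb N[\mathcal P]$.

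For fundamental categories, argue in the same way with Theorem A(2). Cells are d-connected, so the components of $\Pi X$ are the fundamental categories of finitely many d-connected regions. ∎

## 4. Two decompositions of a connected category

We identify objects with their identity arrows and write $Z(C)$ additively. For $z\in Z(C)$ and an arrow $x:c\to d$, put $z\cdot x=z_d\,x=x\,z_c$.

Given functors $F:D\to C$ and $\zeta:D\to Z(C)$, the formula $(\zeta\cdot F)(x)=\zeta(x)\cdot F(x)$ defines a functor. A natural isomorphism $F\cong F'$ is also a natural isomorphism $\zeta\cdot F\cong\zeta\cdot F'$.

The centre is invariant under equivalence. For connected $A,B$ we have $Z(A\times B)=Z(A)\times Z(B)$: naturality forces the $A$-component of $z_{(a,b)}$ to be independent of $b$, and symmetrically.

Throughout this section, $C$ is connected and has two decompositions
$$C=A\times B=U\times V .$$
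Fix an object $o$. Write $\pi_A,\dots,\pi_V$ for the projections and $\iota_A,\dots,\iota_V$ for the inclusions of the slices through $o$. Define functors $S,T:C\times C\to C$ by
$$S(x,y)=(\pi_Ax,\pi_By),\qquad T(x,y)=(\pi_Ux,\pi_Vy).$$
Every statement below remains true after exchanging $A$ with $B$, exchanging $U$ with $V$, or exchanging the two decompositions.

**Lemma 4.** *If $\pi_Ax$ and $\pi_Ay$ are invertible, so is $\pi_AT(x,y)$.*

*Proof.* Arrows $\mu$ of $U$ and $\nu$ of $V$ span a commutative square in $C$, with diagonal $(\mu,\nu)$ and sides of the forms $(\mu,1)$ and $(1,\nu)$. This square is both a pushout and a pullback, because its $U$- and $V$-components are.

A square in a product of categories is a pushout if and only if both its components are, and likewise for pullbacks. So the image of our square under $\pi_A$ is a pushout and a pullback. Hence a side of the image is invertible if and only if the opposite side is. By connectedness, invertibility of $\pi_A(\mu,1_v)$ does not depend on the object $v$. Similarly, invertibility of $\pi_A(1_u,\nu)$ does not depend on $u$.

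Next, consider any pushout square $ri=sj=k$ whose diagonal $k$ is invertible. Since $1\circ i=(ik^{-1}s)\circ j$, the universal property gives $h$ with $hr=1$. Also $r(ik^{-1})=1$. So $r$ is invertible, and hence so is $i$. By symmetry, so are $s$ and $j$.

Apply this to the images of the squares with diagonals $x$ and $y$. We find that $\pi_A(\pi_Ux,1_v)$ and $\pi_A(1_u,\pi_Vy)$ are invertible for all $u,v$. The arrow $\pi_AT(x,y)$ is a composite of two such arrows. ∎

Define $T_A:A\times A\to A$ by $T_A(x,x')=\pi_AT(\iota_Ax,\iota_Ax')$. Then $T_A(x,x)=x$.

**Lemma 5.** *The homomorphism $Z(A)\to\mathrm{Aut}(T_A)$, $z\mapsto zT_A$, is an isomorphism.*

*Proof.* Restriction to the diagonal is a left inverse. It suffices to show that an automorphism $\theta$ of $T_A$ with all $\theta_{a,a}=1$ is the identity.

Take an object $a$ and an arrow $\alpha:a'\to a''$ of $A$. Put $w=T(\iota_Aa,\iota_A\alpha)$. Then $\pi_Uw$ is an identity, and $\iota_AT_A(a,\alpha)=S(w,o)$. By Lemma 4 with the decompositions exchanged, $\pi_U\iota_AT_A(a,\alpha)$ is invertible.

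By naturality, this isomorphism conjugates $\pi_U\iota_A\theta_{a,a'}$ to $\pi_U\iota_A\theta_{a,a''}$. Since $A$ is connected and $\theta_{a,a}=1$, every $\pi_U\iota_A\theta_{a,a'}$ is an identity.

Varying the first argument instead shows that every $\pi_V\iota_A\theta_{a,a'}$ is an identity. So $\iota_A\theta_{a,a'}$ is an identity, and hence so is $\theta_{a,a'}$. ∎

Put
$$u=\iota_U\pi_U:C\to C,\qquad \phi_A=\pi_Au\,\iota_A,\qquad\phi_B=\pi_Bu\,\iota_B .$$

**Proposition 6.**

1. *There is a functor $\xi:C\to Z(C)$ with $\phi_A\times\phi_B\cong\xi\cdot u$.*
2. *If $(A,B)$ satisfies one of the two conditions of Theorem C, then $\pi_Au=\phi_A\pi_A$.*

*Proof.* Define $F:B\to\mathrm{Fun}(A\times A,A)$ by
$$F(y)(x,x')=\pi_AT\big((x,y),\iota_Ax'\big).$$
Then $F(\pi_Bo)=T_A$, and $F$ sends every arrow to an isomorphism, by Lemma 4. Substituting $x'=\pi_Ao$ turns $F(y)(x,x')$ into $\pi_Au(x,y)$, and turns $T_A(x,x')$ into $\phi_A(x)$.

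(1) Since $B$ is connected, we can choose isomorphisms $F(b)\cong T_A$ for all objects $b$. Conjugating by them shows that $F$ is naturally isomorphic to a functor $B\to\mathrm{Aut}(T_A)$. By Lemma 5, this comes from a functor $\zeta_A:B\to Z(A)$. Hence $\pi_Au$ is naturally isomorphic to $(x,y)\mapsto\zeta_A(y)\cdot\phi_A(x)$.

Symmetrically, $\pi_Bu$ is naturally isomorphic to $(x,y)\mapsto\zeta_B(x)\cdot\phi_B(y)$, for a functor $\zeta_B:A\to Z(B)$. Take $\xi(x,y)=-(\zeta_A(y),\zeta_B(x))$.

(2) Under the first condition, $F$ sends all arrows to identities. Under the second, $F$ is a homomorphism $B\to\mathrm{Aut}(T_A)\cong Z(A)$, so it is trivial. In both cases $F$ is constant with value $T_A$. ∎

## 5. Strict refinement

### Proof of Theorem C

*Sufficiency.* Let $C=\prod_\alpha X_\alpha=\prod_\beta Y_\beta$, and fix an object $o$. Let $e_\alpha:C\to C$ keep the $X_\alpha$-component and reset the other components to those of $o$. Define $u_\beta$ likewise for the second decomposition. Identify $X_\alpha$ and $Y_\beta$ with the images of these idempotents.

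Take $A=X_\alpha$ and $U=Y_\beta$, and let $B$ and $V$ be the products of the remaining factors. Proposition 6(2), applied to $(A,B)$ and to $(B,A)$, gives $u_\beta=\phi_A\times\phi_B$. Since $u_\beta$ fixes $o$, it follows that
$$e_\alpha u_\beta=u_\beta e_\alpha. \tag{1}$$

Let $W_{\alpha\beta}$ be the image of the idempotent $e_\alpha u_\beta$. By (1), the isomorphism $(u_\beta)_\beta:C\to\prod_\beta Y_\beta$ turns $e_\alpha$ into the product of its restrictions to the $Y_\beta$. It therefore restricts to an isomorphism $X_\alpha\cong\prod_\beta W_{\alpha\beta}$. Symmetrically, $(e_\alpha)_\alpha$ restricts to an isomorphism $Y_\beta\cong\prod_\alpha W_{\alpha\beta}$. The required compatibility is (1).

*Necessity.* Suppose $C=A\times B$ violates both conditions. We construct a functor $\Theta$ from $B$ to the groupoid of automorphisms of $A$ and natural isomorphisms, sending some arrow to a nonidentity.

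If $B$ has one object, take a nontrivial homomorphism $B\to Z(A)$.

Otherwise choose a nonidentity isomorphism $\theta_a:a\to a'$ in $A$. If $a'\ne a$, put $\theta_{a'}=\theta_a^{-1}$. Put $\theta_c=1_c$ for all other objects $c$. Conjugation by this family is an automorphism $f$ of $A$, and $\theta:\mathrm{id}\Rightarrow f$ is not an identity. Let $\Theta$ send one object $b_0$ to $f$ and all other objects to $\mathrm{id}$. Send arrows entering $b_0$ from elsewhere to $\theta$, arrows leaving $b_0$ for elsewhere to $\theta^{-1}$, and all other arrows to identities. Some arrow enters or leaves $b_0$, because $B$ is connected.

Let $\pi':A\times B\to A$ be the functor corresponding to $\Theta$. Then $(\pi',\pi_B)$ is bijective on objects and on hom-sets, so it is a second product decomposition of $C$.

Suppose it has a strict refinement in common with $(\pi_A,\pi_B)$. Then, up to an isomorphism of its target, $\pi'=(g_1,g_2)$, where $g_1$ factors through $\pi_A$ and $g_2$ through $\pi_B$. The functor $g_2$ factors through both $\pi'$ and $\pi_B$, so it is constant. Thus $\pi'$ factors through $\pi_A$. Then $\Theta$ sends all arrows to identities, a contradiction.

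The last assertion of the theorem holds because every factor of $C$ embeds in $C$. ∎

### Proof of Corollary D

Let $(H_s)$ be a homotopy of directed loops based at $x$. The set of $s$ for which $H_s$ is constant is closed. It is also open: by compactness, nearby loops stay in a neighbourhood of $x$ that has no nonconstant directed loop. So only constant paths represent identities, and every isomorphism of $\Pi X$ is an identity. Theorem C therefore applies to $\Pi X$.

Given two finite decompositions of $X$, define d-maps $e_\alpha,u_\beta$ as above. Equation (1), applied to the objects of $\Pi X$, says that they commute. The paragraph following (1) then proves strict refinement for $X$, with images given the induced d-space structure.

Let $K$ be a finite connected precubical set. Its realization $|K|$ is Hausdorff and d-connected. Summing the coordinates in each cube defines a continuous map $|K|\to\mathbb R/\mathbb Z$. Every nonconstant directed loop has positive winding number under this map. So the preimages of proper open arcs are neighbourhoods of the required kind.

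Suppose $|K|$ is a product of $r$ d-spaces, each with more than one point. Each is Hausdorff and path connected, so it contains an arc. Hence $|K|$ contains a topological $r$-cube, and $r\le\dim K$. A factorization with $r$ maximal has irreducible factors.

Finally, in a refinement $(W_{\alpha\beta})$ of two factorizations into irreducibles, each row and each column has exactly one nontrivial entry. This gives uniqueness. ∎

## 6. Proof of Theorem E

We first obtain a refinement up to finite abelian groups, and then show that these groups can be cancelled.

### 6.1 Telescopes

For an endofunctor $f$ of $D$, let $\mathrm{Tel}(f)$ be the colimit of $D\xrightarrow{f}D\xrightarrow{f}\cdots$. Its sets of objects and of arrows are the corresponding colimits of sets. Consequently
$$\mathrm{Tel}(f\times g)\cong\mathrm{Tel}(f)\times\mathrm{Tel}(g),\qquad \mathrm{Tel}(f^N)\cong\mathrm{Tel}(f),\qquad \mathrm{Tel}(jk)\cong\mathrm{Tel}(kj)$$
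for $N\ge1$ and functors $j:D\to D'$, $k:D'\to D$. In particular, the telescope of an idempotent is its image.

**Lemma 7.** *If $f\cong g$, then $\mathrm{Tel}(f)\simeq\mathrm{Tel}(g)$.*

*Proof.* Let $E_f$ have objects $(n,d)$, with $n\ge0$ and $d$ an object of $D$, and hom-sets
$$E_f\big((n,d),(m,d')\big)=\operatorname*{colim}_{k\ge n,m}D(f^{k-n}d,f^{k-m}d').$$
The canonical functor $E_f\to\mathrm{Tel}(f)$ is fully faithful and surjective on objects.

Given a natural isomorphism $\theta:f\Rightarrow g$, define $\theta^{(r)}:f^r\Rightarrow g^r$ by $\theta^{(0)}=1$ and $\theta^{(r+1)}_d=g(\theta^{(r)}_d)\,\theta_{f^rd}$. The bijections
$$x\longmapsto\theta^{(k-m)}_{d'}\,x\,\big(\theta_d^{(k-n)}\big)^{-1}$$
respect composition. By naturality of $\theta$, they also respect the transition maps. So $E_f\cong E_g$. ∎

### 6.2 A Fitting lemma

In this subsection and the next, categories are connected with finite centre. Call such a category *reduced* if it is not equivalent to $E\times K$ for any category $E$ and nontrivial finite abelian group $K$.

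Write $Z=Z(D)$. A functor $\xi:D\to Z$ induces an endomorphism $\bar\xi$ of $Z$, given by $\bar\xi(z)=\xi(z_d)$. This does not depend on the object $d$, by naturality of $z$, connectedness of $D$ and commutativity of $Z$. We have
$$\xi(z\cdot x)=\bar\xi(z)+\xi(x),\qquad \overline{h\xi}=h\bar\xi\quad(h\in\mathrm{End}\,Z).$$

A *retraction onto* a subgroup $K\le Z$ is a functor $\rho:D\to K$ with $\bar\rho|_K=\mathrm{id}$. Any functor $\rho:D\to Z$ with $\bar\rho\rho=\rho$ is a retraction onto the image of $\bar\rho$.

For a retraction $\rho$, let $\ker\rho$ be the subcategory of arrows sent to $0$. Then
$$\ker\rho\times K\longrightarrow D,\qquad(x,z)\longmapsto z\cdot x \tag{2}$$
is an isomorphism, with inverse $x\mapsto((-\rho(x))\cdot x,\rho(x))$. So $\ker\rho$ is isomorphic to the category $D/K$ whose arrows are the $K$-orbits of arrows of $D$. In particular, *retractions onto the same subgroup have isomorphic kernels*.

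Conversely, if $D=E\times K$ with $K$ an abelian group, then the second projection is a retraction onto $K$ with kernel $E$.

**Lemma 8.** *Let $\xi:D\to Z$ be a functor.*

1. *$D\cong\mathrm{Tel}(\xi\cdot\mathrm{id}_D)\times K$ for some finite abelian group $K$.*
2. *If $D$ is reduced, then $\bar\xi$ is nilpotent.*

*Proof.* (1) Put $t_\xi=\xi\cdot\mathrm{id}_D$. The operation $\xi*\eta=\xi+\eta+\bar\xi\eta$ is associative, and $t_\xi t_\eta=t_{\xi*\eta}$. The $*$-powers of $\xi$ lie in the finite set $\{h\xi:h\in\mathrm{End}\,Z\}$. So some power $\eta$, say the $N$-th, satisfies $\eta*\eta=\eta$.

For $\rho=-\eta$, this equation reads $\bar\rho\rho=\rho$. So $\rho$ is a retraction, and $t_\xi^N=t_{-\rho}$ is the projection onto $\ker\rho$ in (2). Hence $\mathrm{Tel}(t_\xi)\cong\ker\rho$.

(2) Choose $N\ge1$ with $\bar\xi^N$ idempotent, and put $\rho=\bar\xi^{2N-1}\xi$. Then $\bar\rho=\bar\xi^N$ and $\bar\rho\rho=\rho$. By (2), the image of $\bar\xi^N$ is a direct factor of $D$, so it is zero. ∎

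### 6.3 Separating the abelian factors

**Lemma 9.** *Every $D$ is equivalent to $r(D)\times a(D)$, with $r(D)$ reduced and $a(D)$ a finite abelian group. Both factors are unique up to equivalence, and both $r$ and $a$ preserve finite products.*

*Proof.* Existence follows by induction on $|Z(D)|$. For the other claims we pass to skeleta, so that equivalences are isomorphisms. We use the following observation.

> (N) Let $D=E\times F$ with $E$ reduced. Let $\epsilon$ be the projection of $Z(D)$ onto $Z(E)$, and let $\rho$ be a retraction of $D$ onto $K$. Then $\bar\rho\epsilon$ restricts to a nilpotent endomorphism of $K$.

Indeed, the functor $\epsilon\rho\iota_E:E\to Z(E)$ induces the endomorphism $\epsilon\bar\rho|_{Z(E)}$. This is nilpotent by Lemma 8(2), and $(\bar\rho\epsilon)^{N+1}=\bar\rho(\epsilon\bar\rho)^N\epsilon$.

*A product of reduced categories is reduced.* Otherwise some product $E\times F$ of reduced categories has a retraction onto a nontrivial cyclic group $K$. By (N), applied to $E$ and to $F$, the identity of $K$ is a sum of two nilpotent endomorphisms. This is impossible in the nonzero commutative ring $\mathrm{End}\,K$.

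*Uniqueness.* Let $D=E_1\times K_1=E_2\times K_2$ with each $E_i$ reduced, and let $\rho_i$ be the projection onto $K_i$. The projection of $Z(D)$ onto $Z(E_2)$ is $1-\bar\rho_2$. By (N), $1-\bar\rho_1\bar\rho_2$ is nilpotent on $K_1$, so $\bar\rho_1\bar\rho_2$ is invertible on $K_1$.

Thus $\lambda=\bar\rho_2|_{K_1}:K_1\to K_2$ is injective. By symmetry and finiteness, it is an isomorphism. Now $\lambda^{-1}\rho_2$ and $\rho_1$ are both retractions onto $K_1$. Their kernels $E_2$ and $E_1$ are therefore isomorphic.

These two facts imply that $r$ and $a$ preserve products. ∎

### 6.4 The refinement

By the usual induction on the number of factors, it suffices to refine $A\times B\simeq U\times V$. Passing to skeleta, assume $C=A\times B=U\times V$, and use the notation of Section 4.

For $P\in\{A,B\}$ and $Q\in\{U,V\}$, put
$$C_{PQ}=\mathrm{Tel}(\pi_P\iota_Q\pi_Q\iota_P)\ \cong\ \mathrm{Tel}(\pi_Q\iota_P\pi_P\iota_Q). \tag{3}$$
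Thus $C_{AU}=\mathrm{Tel}(\phi_A)$ and $C_{BU}=\mathrm{Tel}(\phi_B)$. By Proposition 6(1) and Lemma 7,
$$C_{AU}\times C_{BU}\simeq\mathrm{Tel}(\xi\cdot u)$$
for a functor $\xi=(\xi_U,\xi_V):C\to Z(U)\times Z(V)$.

Let $D=U\times Z(V)$. It is connected, with finite centre $Z(U)\times Z(V)$. Define functors
$$j:D\to C,\quad j(\mu,z)=(\mu,z_{\pi_Vo}),\qquad\quad k:C\to D,\quad k(x)=\big(\xi_U(x)\cdot\pi_Ux,\ \xi_V(x)\big).$$
Then $jk=\xi\cdot u$. Also $kj=\eta\cdot\mathrm{id}_D$, where $\eta:D\to Z(D)$ is the functor
$$\eta(\mu,z)=\big(\xi_Uj(\mu,z),\ \xi_Vj(\mu,z)-z\big).$$
Since $\mathrm{Tel}(jk)\cong\mathrm{Tel}(kj)$, Lemma 8(1) gives a finite abelian group $K$ with
$$U\times Z(V)\simeq C_{AU}\times C_{BU}\times K.$$
In particular, $C_{AU}$ and $C_{BU}$ are connected with finite centre. Applying $r$, we obtain $r(U)\simeq r(C_{AU})\times r(C_{BU})$.

By symmetry, using (3), for all $P$ and $Q$ we have
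$$r(Q)\simeq r(C_{AQ})\times r(C_{BQ}),\qquad r(P)\simeq r(C_{PU})\times r(C_{PV}).$$

Lemma 9 also gives $a(A)\times a(B)\cong a(U)\times a(V)$. By the structure theorem for finite abelian groups, this has a refinement $(K_{PQ})$. The categories $W_{PQ}=r(C_{PQ})\times K_{PQ}$ form the required refinement.

Finally, a finite category has finite centre. The number of arrows of a skeleton is multiplicative, and it equals $1$ only for categories equivalent to the terminal one. So every finite connected category factors into irreducibles. Refinement gives uniqueness, as in the proof of Corollary D. ∎

## 7. The hypotheses are needed

The following examples are classical.

**Direction.** The connected cubical areas $[0,1)\times[0,1)$ and $[0,1]\times[0,1)$ are both homeomorphic to a closed half-plane. So Theorem A and Corollary B fail for undirected homeomorphisms.

**Connectedness.** The identity
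$$(1+x)(1+x^2+x^4)=(1+x^3)(1+x+x^2)$$
of [NH] gives two different factorizations into irreducibles of $\mathbb N[x]$. By Corollary B(2), unique factorization up to isomorphism therefore fails for disconnected cubical areas. Cancellation of nonempty factors still holds, because it holds in $\mathbb N[\mathcal P]$. Taking $x$ to be the two-element chain gives the same failure for finite categories.

**Finite centre** (compare [Hi]). Let $\Gamma_k=\mathbb Z/11\rtimes\langle t\rangle$, where $t$ has infinite order and acts as multiplication by $k$.

The groups $\Gamma_2$ and $\Gamma_8$ are not isomorphic. The generators of their quotients by torsion act on the torsion subgroup by $\{2,6\}$ and $\{8,7\}$ respectively. Both groups are directly indecomposable: in a nontrivial decomposition one factor would be finite, hence equal to $\mathbb Z/11$, which is not central.

Let $s$ generate an infinite cyclic group. In $\Gamma_2\times\langle s\rangle$, the elements $t^3s$ and $t^{10}s^3$ form a basis of $\langle t,s\rangle\cong\mathbb Z^2$, and they act by $8$ and $1$. Hence $\Gamma_2\times\mathbb Z\cong\Gamma_8\times\mathbb Z$. So Theorem E fails if the centre is only assumed to be finitely generated.
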